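\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Unitary cochain twists and identical particles\\ for $\kappa$-deformed symmetries at finite $\kappa$}
\author{Claude}
\date{Autonomous unpublished manuscript}

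\begin{document}
\maketitle

\begin{abstract}
Young and Zegers showed that certain $\kappa$-deformed enveloping algebras are cochain twists of undeformed ones, in the sense of formal power series in $1/\kappa$. We construct a unitary twist at every finite value of $\kappa$. The result holds for the bicrossproduct quantum groups of all Riemannian symmetric spaces of non-compact type and, at positive energy, for those of ordered symmetric spaces. It includes $\kappa$-Poincar\'e in every dimension, where the twist is found in closed form. Consequently there are exactly covariant bosonic and fermionic Fock spaces for all masses and spins. We also prove, for $\kappa$-Poincar\'e and in the Riemannian case, that the coassociator is unavoidable: no bounded universal $R$-matrix exists.
\end{abstract}

\section{Introduction}

By a theorem of Drinfel'd \cite{Drinfeld}, the quantized enveloping algebra of a semisimple Lie algebra is obtained from the undeformed one by conjugating the coproduct with a \emph{cochain twist}, that is, a twist on which no 2-cocycle condition is imposed. Young and Zegers \cite{YZ} carried this theorem over to a class of contracted, non-semisimple quantum groups, among them the $\kappa$-Poincar\'e algebra \cite{LNR} in three and four dimensions. Their motivation was the problem of identical particles. The $\kappa$-deformed coproduct is not cocommutative, so permuting tensor factors does not commute with the symmetry, and the usual definition of bosons and fermions depends on the frame. A twist repairs this by supplying a triangular structure $(\R,\Phi)$, with a non-trivial coassociator $\Phi$; see also \cite{YZtri}.

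The twist of \cite{YZ} is a formal series in $1/\kappa$ whose existence follows from a cohomological argument. Later quantization theorems, such as \cite{EH}, are formal too. They do not produce operators on a Hilbert space. The problem posed in \cite{YZ2d} is whether, for the actual value of $\kappa$ and every $N$, the symmetric group acts on $N$-particle states, commuting with the deformed symmetry and tending to the usual action as $\kappa\to\infty$. It was answered there for at most four scalar particles in $1+1$ dimensions. In $3+1$ dimensions the exchange map of two scalars was computed to third order in \cite{YZstat}, and conjectured to exist and be unique. More recently Arzano and Kowalski-Glikman \cite{AKG} reviewed the attempts made so far and argued that a $\kappa$-Poincar\'e Fock space may not exist. Non-formal unitary twists are known for $q$-deformations of compact groups, through the Kazhdan--Lusztig theorem \cite{NT}, and for some non-compact quantum groups whose twist is a cocycle \cite{BGNT}. Neither theory covers the standard, timelike, $\kappa$-deformation.

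In this paper we solve the problem at finite $\kappa$. We work with the $C^*$-algebra $\A$ whose representations are the positive-energy unitary representations of the Poincar\'e group, and with its $\kappa$-deformed coproduct $\Delta_t$, where $t=1/\kappa$. We construct, for every $t\ge0$ and in every dimension, a unitary multiplier $\F_t$ of $\A\otimes\A$ which realises the arrow
\[
\left(\A,\Delta_0,1^{\otimes2},1^{\otimes3}\right)\ \xrightarrow{\quad\F_t\quad}\ \left(\A,\Delta_t,\R_t,\Phi_t\right).
\]
This is theorem \ref{main}. It gives covariant unitary actions of all the symmetric groups, hence Fock spaces, for massive and massless particles of any spin. The same theorem applies to the $\kappa$-deformation of the Cartan motion group of every Riemannian symmetric space of non-compact type, with no condition on the representations, and to the analogous deformations attached to ordered symmetric spaces. For $\kappa$-Poincar\'e we compute the twist, show that it is unique in a natural class, and prove the conjecture of \cite{YZstat}.

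Our second result, theorem \ref{nogo}, says that the coassociator cannot be dispensed with. For $\kappa$-Poincar\'e and in all the Riemannian cases there is no bounded $R$-matrix with trivial coassociator, and in particular no unitary cocycle twist. For these deformations this settles, at finite $\kappa$, the question on quasi-triangularity with which \cite{YZ} ends. The answer differs from the formal one. Formally, quasi-triangularity is excluded by the absence of a suitable classical $r$-matrix in dimensions other than three \cite{Zak,YZtri}, whereas in dimension three an $R$-matrix exists \cite{CGST}. Our obstruction is present in every dimension.

We use the bicrossproduct description \cite{MR} of the deformation, a point of view whose study was suggested in \cite{YZ}. Momentum space is then a curved symmetric space. The twist applies a momentum-dependent Lorentz transformation to each particle, chosen so as to turn the flat addition of momenta into the curved one. We obtain it by the deformation method of Kashiwara and Vergne \cite{KV}, in the form given to it for symmetric spaces by Rouvi\`ere \cite{Rou}. Equation (\ref{KVeq}) below and the associated flow near the origin are his. Here we need them on the whole cone of momenta, boundary included, and for a non-compact isotropy group. In the Riemannian case, related global linearisation results were obtained by Poisson geometry in \cite{AMW,EL}. The use of groupoid bisections to define twists of $C^*$-algebraic coproducts appears in Stachura's construction of the $\kappa$-Poincar\'e group \cite{Sta}, for a twist different from ours.

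The plan is as follows. Section \ref{SecAdm} introduces the symmetric pairs we consider, and section \ref{SecBi} the corresponding bialgebras. In section \ref{SecLin} we linearise the composition of momenta. The twist and the Fock spaces are constructed in section \ref{SecTwist}, and the obstruction to quasi-triangularity is found in section \ref{SecNo}. Section \ref{SecEx} contains the explicit formulae for $\kappa$-Poincar\'e.

Throughout, a map defined on a closed convex set with non-empty interior is called analytic (or smooth) if, near each point, it is the restriction of a real-analytic (or smooth) map on an open set.

\section{Admissible symmetric pairs}
\label{SecAdm}

Let $G$ be a connected real semisimple Lie group with finite centre, $\theta\neq\id$ an involutive automorphism of $G$, and $H$ an open subgroup of its fixed point group. Let $\g=\h\oplus\p$ be the symmetric decomposition and $o$ the base point of $G/H$. We write $hX$ for $\Ad(h)X$. The group $H$ is unimodular, because it preserves the Killing form, which is non-degenerate on $\h$.

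\begin{definition}\label{adm}
Let $C\subset\p$ be a closed convex $H$-invariant cone with non-empty interior. Let $B\subset G$ be a closed subgroup with $B\cap H=\{1\}$ whose Lie algebra $\mathfrak b$ is a complement of $\h$. We call $(G,H,C,B)$ \emph{admissible} if
\begin{itemize}
\item[(i)] $\ad X$ has real spectrum for every $X\in C$;
\item[(ii)] $\Gamma=\exp(C)H$ is a semigroup contained in $BH$, and $(X,h)\mapsto e^Xh$ is a homeomorphism of $C\times H$ onto $\Gamma$;
\item[(iii)] either $H$ is compact, or else $C\cap(-C)=\{0\}$ and the map $Z:C\times C\to C$ defined in (\ref{Zdef}) is proper.
\end{itemize}
\end{definition}

\noindent By (ii), for $X,Y\in C$ there are unique decompositions
\begin{equation}\label{Zdef}
e^Xe^Y=e^{Z(X,Y)}\,w(X,Y),\qquad e^X=b(X)\,\gamma(X),
\end{equation}
with $Z\in C$, $b\in B$ and $w,\gamma\in H$. By (i), the operator $\sinh(\ad X)/\ad X$ is invertible for $X\in C$, so $X\mapsto e^Xo$ is a local diffeomorphism at each point of $C$. The product map $B\times H\to G$ is an open embedding. It follows that $Z$, $w$, $b$ and $\gamma$ are analytic. We have three families in mind.

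\medskip
\noindent\textbf{(R) Riemannian pairs.} Here $\theta$ is a Cartan involution, $H$ is maximal compact, $C=\p$, and $B$ is the solvable factor of an Iwasawa decomposition. The choice $G=SO_0(1,n)$ leads to the $\kappa$-Euclidean group in $n$ dimensions.

\medskip
\noindent\textbf{(P) Poincar\'e pairs.} For $n\ge2$, give $\mathbb R^{1,n}$ the form $\la x,y\ra=-x_0y_0+x_1y_1+\dots+x_ny_n$. Let $G$ be the spin double cover of $SO_0(1,n)$, and let $\theta$ be induced by the reflection $x_n\mapsto-x_n$. Let $H$ be the stabiliser of $o=e_n$, which is the double cover of the $n$-dimensional Lorentz group. Then $G/H$ is de Sitter space $\{\la x,x\ra=1\}$. We identify $\p$ with the Minkowski space $o^\perp$ and take for $C$ the closed forward light cone. If $X\in C$ has mass $m$, that is $\la X,X\ra=-m^2$, then
\begin{equation}\label{dSexp}
e^Xo=(\cosh m)\,o+\frac{\sinh m}{m}\,X .
\end{equation}
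Put $x_+=x_0+x_n$ and $\vec x=(x_1,\dots,x_{n-1})$. For $p=(p_0,\vec p\,)\in\mathbb R^n$, let $g_p$ be the isometry determined by $x_+\mapsto e^{p_0}x_+$ and $\vec x\mapsto\vec x+e^{p_0}x_+\vec p$. Then
\begin{equation}\label{ANlaw}
g_p\,g_q=g_{(p_0+q_0,\ \vec p+e^{-p_0}\vec q\,)} .
\end{equation}
The $g_p$ form a simply connected group, and $B$ is its lift to $G$.

\medskip
\noindent\textbf{(O) Ordered pairs.} Here $G/H$ is any irreducible non-compactly causal symmetric space in the sense of \cite{HO}, and $C$ is its maximal causal cone. The group $B$ is the subgroup denoted $NA$ in \cite{FHO,HO}, whose orbit through $o$ is open.

\begin{lemma}\label{families}
The families (R), (P) and (O) are admissible.
\end{lemma}
\begin{proof}
This is verified in the appendix.
\end{proof}

From now on we fix admissible data. The deformation parameter $t=1/\kappa\ge0$ enters through
\begin{equation}
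Z_t(X,Y)=t^{-1}Z(tX,tY),\qquad Z_0(X,Y)=X+Y .
\end{equation}
Since $Z(X,Y)=X+Y$ to first order at the origin, $Z_t(X,Y)$ is analytic in $(t,X,Y)$. Fix any norm on $\p$.

\begin{lemma}\label{proper}
Suppose that $H$ is not compact. For all $T,r>0$, the set of $(t,X,Y)\in[0,T]\times C\times C$ with $|Z_t(X,Y)|\le r$ is compact.
\end{lemma}
\begin{proof}
Applying $g\mapsto g\,\theta(g)^{-1}$ to (\ref{Zdef}) gives
\begin{equation}\label{square}
e^Xe^{2Y}e^X=e^{2Z(X,Y)} .
\end{equation}
If $Z(X,Y)=0$, then $e^{2\ad Y}=e^{-2\ad X}$. The exponential is injective on operators with real spectrum, so $Y=-X$, and hence $X=Y=0$ by (iii).

Because $C\cap(-C)=\{0\}$, the quantity $|X|+|Y|$ is bounded on $C\times C$ by a multiple of $|X+Y|$. Near the origin it is therefore bounded by a multiple of $|Z(X,Y)|$. The set $\{|Z|\le Tr\}$ is compact and $Z$ vanishes only at the origin, so an inequality $|X|+|Y|\le c\,|Z(X,Y)|$ holds on all of this set. Applied to $(tX,tY)$, it gives $|X|+|Y|\le cr$ whenever $0<t\le T$ and $|Z_t(X,Y)|\le r$. The case $t=0$ was treated above.
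\end{proof}

\section{Bicrossproducts at finite $\kappa$}
\label{SecBi}

\subsection{Crossed products and bisections}

The group $C^*$-algebra of the contracted group $H\ltimes\p^*$ is the crossed product $C_0(\p)\rtimes H$. We shall work with its quotient
\begin{equation}
\A=C_0(C)\rtimes H .
\end{equation}
The non-degenerate representations of $\A$ are the unitary representations of $H\ltimes\p^*$ whose momentum spectrum lies in $C$. In case (R) these are all the unitary representations of the Cartan motion group. In case (P) they are the positive-energy representations of the Poincar\'e group. We use the maximal tensor product, so that $\A^{\otimes N}=C_0(\Omega)\rtimes L$ with $\Omega=C^N$ and $L=H^N$. Multiplier algebras are denoted by $\M(\cdot)$.

Write $u_l\in\M(\A^{\otimes N})$, $l\in L$, for the canonical unitaries, and identify $f\in C_c(L\times\Omega)$ with $\int u_l\,f(l,\cdot)\,dl$. Such elements are dense. For $\varphi\in C_b(\Omega)$ we have $(\varphi f)(k,x)=\varphi(kx)f(k,x)$ and $(u_lf)(lk,x)=f(k,x)$, and
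\begin{equation}\label{inner}
(f^*g)(l,x)=\int_L\overline{f(kl^{-1},lx)}\,g(k,x)\,dk .
\end{equation}

\begin{definition}
A \emph{bisection} is a smooth map $\beta:\Omega\to L$ such that $\hat\beta:x\mapsto\beta(x)x$ is a bijection of $\Omega$ with smooth inverse.
\end{definition}

\noindent Bisections form a group under $(\beta\star\beta')(x)=\beta(\hat\beta'(x))\,\beta'(x)$, which contains $L$ as the constant maps. The next lemma is a standard fact about Lie groupoids. We prove it in the form we need, since $\Omega$ may have a singular boundary.

\begin{lemma}\label{bis}
There is an injective homomorphism $T$ from the group of bisections to the unitary group of $\M(\A^{\otimes N})$ with the following properties.
\begin{itemize}
\item[(a)] $T(l)=u_l$ for $l\in L$, and $T(\beta)\,\varphi\,T(\beta)^*=\varphi\circ\hat\beta^{-1}$ for $\varphi\in C_b(\Omega)$.
\item[(b)] If $\beta$ and its inverse depend smoothly on a parameter, then $T(\beta)$ is strictly continuous in that parameter.
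\item[(c)] If $\beta=1$ on a closed invariant subset $\Omega'$, then $T(\beta)$ maps to $1$ in $\M(C_0(\Omega')\rtimes L)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $x\in\Omega$ define $\ell^\beta_x:L\to L$ by $\ell_x^\beta(k)=\beta(kx)k$. Then $\ell_x^{\beta}\circ\ell_x^{\beta'}=\ell_x^{\beta\star\beta'}$, so $\ell^\beta_x$ is a diffeomorphism. Moreover
\begin{equation}\label{right}
\ell^\beta_x(k)\,l^{-1}=\ell^\beta_{lx}(kl^{-1}).
\end{equation}
Hence the Jacobian of $\ell^\beta_x$ at $k$, with respect to Haar measure, has the form $j_\beta(kx)$ for a continuous function $j_\beta>0$. Define a linear bijection of $C_c(L\times\Omega)$ by
\begin{equation}\label{Tdef}
\big(T(\beta)f\big)\big(\ell_x^\beta(k),x\big)=j_\beta(kx)^{-1/2}f(k,x).
\end{equation}
Changing variables by $\ell_x^\beta$ in (\ref{inner}) and using (\ref{right}), we get $(T(\beta)f)^*(T(\beta)g)=f^*g$. Thus $T(\beta)$ extends to a unitary operator on $\A^{\otimes N}$ regarded as a Hilbert module over itself, that is, to a unitary multiplier. The chain rule shows that $T$ is a homomorphism. Injectivity, (a) and (c) are read off from (\ref{Tdef}). In the situation of (b), $T(\beta)^{\pm1}f$ varies continuously in the supremum norm, with supports locally contained in a fixed compact set. It therefore varies continuously in the $C^*$-norm.
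\end{proof}

\subsection{The deformed coproduct}

For $t>0$, the map $X\mapsto b(tX)$ identifies $C$ with the semigroup $B\cap\Gamma$. Define the deformed sum of momenta $\oplus_t$ and the back-reaction $\chi_t:H\times C\to H$ by
\[
b\big(t(X\oplus_tY)\big)=b(tX)\,b(tY),\qquad h\,b(tX)=b(t\,hX)\,\chi_t(h,X).
\]
In terms of (\ref{Zdef}),
\begin{equation}\label{oplus}
X\oplus_tY=Z_t\big(X,\gamma(tX)^{-1}Y\big),\qquad\chi_t(h,X)=\gamma(t\,hX)\,h\,\gamma(tX)^{-1}.
\end{equation}
These formulae make sense at $t=0$, where they give $X+Y$ and $h$. Associativity in $G$ implies that $\oplus_t$ is associative and that
\begin{equation}\label{matched}
h(X\oplus_tY)=hX\oplus_t\chi_t(h,X)Y,\qquad\chi_t(h,X\oplus_tY)=\chi_t(\chi_t(h,X),Y).
\end{equation}
Consider the following bisections over $C\times C$:
\[
\nu_t(X,Y)=(1,\gamma(tX)),\qquad\delta_t(h)(X,Y)=(h,\chi_t(h,X)).
\]
Then (\ref{oplus}) says that
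\begin{equation}\label{nu}
\oplus_t\circ\hat\nu_t=Z_t,\qquad\delta_t(h)=\nu_t\star(h,h)\star\nu_t^{-1}.
\end{equation}

\begin{definition}
The \emph{$\kappa$-deformed coproduct} is the non-degenerate $*$-homomorphism $\Delta_t:\A\to\M(\A\otimes\A)$ given by
\[
\Delta_t(\varphi)(X,Y)=\varphi(X\oplus_tY),\qquad\Delta_t(u_h)=T(\delta_t(h)).
\]
The counit is $\epsilon(\varphi)=\varphi(0)$, $\epsilon(u_h)=1$.
\end{definition}

\noindent By (\ref{matched}), (\ref{nu}) and lemma \ref{bis}, these formulae define a covariant pair, so $\Delta_t$ exists. The element $\Delta_t(u_h)$ is the product of $u_h\otimes1$ with the function $X\mapsto u_{\chi_t(h,X)}$, regarded as a multiplier of $C_0(C)\otimes\A$. Coassociativity then follows from the second identity in (\ref{matched}). At $t=0$ we recover the cocommutative coproduct of the group $H\ltimes\p^*$.

This is the usual bicrossproduct construction. In case (R) it gives the locally compact quantum group of the Iwasawa decomposition \cite{Majid,VV}. In case (P) it is the integrated form of the $\kappa$-Poincar\'e coproduct, as we recall in section \ref{SecEx}.

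\section{Linearising the composition of momenta}
\label{SecLin}

In view of (\ref{nu}), we need a bisection that commutes with the diagonal action of $H$ and turns $Z_t$ into ordinary addition.

\subsection{The infinitesimal equation}

Think of $X$, $Y$ and $Z$ as the sides of a geodesic triangle. In flat space, dilating two sides dilates the third by the same factor. The following lemma says that in $G/H$ the discrepancy can be absorbed by moving $X$ and $Y$ along their $H$-orbits.

\begin{lemma}\label{inf}
There are analytic $H$-equivariant maps $\xi_1,\xi_2:C\times C\to\h$, vanishing whenever $[X,Y]=0$, such that
\begin{equation}\label{KVeq}
dZ_{(X,Y)}(X,Y)-Z(X,Y)=dZ_{(X,Y)}\big([\xi_1,X],[\xi_2,Y]\big).
\end{equation}
\end{lemma}
\begin{proof}
For $0\le s\le1$, the functions
\[
f_0(z)=\coth z-\frac1z,\qquad f_1(z)=\frac{\cosh z}{z}-\frac1{\sinh z},\qquad S_s(z)=\frac{\sinh sz}{\sinh z}
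\]
are holomorphic in the strip $|\mathrm{Im}\,z|<\pi$. They satisfy
\begin{equation}\label{scalar}
\frac{e^{2z}-1}{2z}-1=f_0(z)+e^zf_1(z),\qquad e^{sz}=S_{1-s}(z)+e^zS_s(z).
\end{equation}
By condition (i) they may be evaluated at $\ad W$ for any $W\in C$, and the result is analytic in $W$. The functions $f_0$ and $f_1$ are odd, so the resulting operators map $\p$ into $\h$. The function $S_s$ is even, so $S_s(\ad W)$ preserves $\h$.

Put $W_s=Z(X,sY)$ and $w_s=w(X,sY)$. In this proof write $x$, $y$, $z_s$ for $\ad X$, $\ad Y$, $\ad W_s$. By (\ref{square}), $e^Xe^{2sY}e^X=e^{2W_s}$. Taking the right logarithmic derivative in $s$ gives
\[
e^xY=\frac{e^{2z_s}-1}{2z_s}\,\dot W_s .
\]
Now subtract $\dot W_s$, integrate over $s$ and use the first identity in (\ref{scalar}). Since $W_0=X$ and $W_1=Z$, we obtain
\[
X+e^xY-Z=\int_0^1\big(f_0(z_s)\dot W_s+e^{z_s}f_1(z_s)\dot W_s\big)\,ds .
\]
We have $e^{z_s}=e^xe^{sy}\Ad(w_s)^{-1}$. The second term of the integrand is thus $e^xe^{sy}\eta_s$, where
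\[
\eta_s=\Ad(w_s)^{-1}f_1(z_s)\dot W_s\in\h .
\]
The second identity in (\ref{scalar}), applied to $e^{sy}$, now gives
\begin{equation}\label{three}
X+e^xY-Z=\zeta_0+e^x\zeta_1+e^xe^y\zeta_2,
\end{equation}
where
\[
\zeta_0=\int_0^1f_0(z_s)\dot W_s\,ds,\qquad\zeta_1=\int_0^1S_{1-s}(y)\eta_s\,ds,\qquad\zeta_2=\int_0^1S_s(y)\eta_s\,ds .
\]
The $\zeta_i$ take values in $\h$, and are analytic and equivariant. If $[X,Y]=0$, then $W_s=X+sY$ and $z_s\dot W_s=0$, so they vanish.

Set $\xi_1=\zeta_0$ and $\xi_2=\zeta_0+\zeta_1$. Move $(X,Y)$ along the curve
\[
\varepsilon\mapsto(1+\varepsilon)\big(\Ad(e^{-\varepsilon\xi_1})X,\ \Ad(e^{-\varepsilon\xi_2})Y\big),
\]
which stays in $C\times C$. At $\varepsilon=0$ the element $g=e^Xe^Y$ has, by (\ref{three}), logarithmic derivative
\[
\dot gg^{-1}=X+e^xY-(1-e^x)\xi_1-e^x(1-e^y)\xi_2=Z+\Ad(g)(\zeta_2+\xi_2).
\]
The last term lies in the isotropy algebra of $go=e^Zo$. So this point moves with the same velocity as $e^{(1+\varepsilon)Z}o$. As $W\mapsto e^Wo$ is a local diffeomorphism at $Z$, we conclude that $dZ(X-[\xi_1,X],\,Y-[\xi_2,Y])=Z$, which is (\ref{KVeq}).
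\end{proof}

\subsection{Global integration}

\begin{proposition}\label{global}
There is a family of bisections $\beta_t=(a_1,a_2):C\times C\to H\times H$, $t\ge0$, with $\beta_0=1$, such that $\beta_t$ and its inverse are analytic in $(t,X,Y)$ and
\begin{itemize}
\item[(a)] $Z_t(a_1X,a_2Y)=X+Y$;
\item[(b)] $\beta_t\star(h,h)=(h,h)\star\beta_t$ for all $h\in H$;
\item[(c)] $\beta_t(X,Y)=1$ whenever $[X,Y]=0$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\xi_{i,t}(X,Y)=t^{-1}\xi_i(tX,tY)$. This is analytic also at $t=0$, because $\xi_i(0,0)=0$. Equation (\ref{KVeq}) at the point $(tX,tY)$ reads
\begin{equation}\label{KVt}
\partial_tZ_t=dZ_t\big([\xi_{1,t},X],[\xi_{2,t},Y]\big).
\end{equation}
Fix $t_0\ge0$ and $(X,Y)\in C\times C$, and consider the differential equation on $H\times H$
\begin{equation}\label{ode}
\dot a_i\,a_i^{-1}=-\xi_{i,t}(a_1X,a_2Y),\qquad a_i(t_0)=1\qquad(i=1,2).
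\end{equation}
Its right-hand side is defined on all of $H\times H$, since $C$ is invariant. By (\ref{KVt}), the quantity $Z_t(a_1X,a_2Y)$ is constant along the solution.

We claim that the solution exists for all $t\ge0$. This is clear if $H$ is compact. Otherwise, lemma \ref{proper} and the conservation law just found confine $(a_1X,a_2Y)$ to a compact set on any bounded time interval. Then $\dot a_ia_i^{-1}$ is bounded there. A right-invariant Riemannian metric on $H$ is complete, so the $a_i$ remain in a compact set, and the claim follows.

Denote the solution by $\beta_{t,t_0}(X,Y)$. It is analytic in all its arguments, including at the boundary of $C\times C$. Indeed, a compact piece of trajectory can be cut into finitely many pieces, on each of which the right-hand side of (\ref{ode}) has an analytic extension to an open set. Uniqueness of solutions gives $\beta_{t_2,t_1}\star\beta_{t_1,t_0}=\beta_{t_2,t_0}$. Hence $\beta_t=\beta_{t,0}$ is a bisection, with inverse $\beta_{0,t}$.

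Property (a) is the conservation law. Equivariance of the $\xi_i$ and uniqueness give $a_i(hX,hY)=h\,a_i(X,Y)\,h^{-1}$, which is (b). If $[X,Y]=0$, the constant $1$ solves (\ref{ode}), which is (c).
\end{proof}

\section{Twists and identical particles}
\label{SecTwist}

\subsection{The unitary twist}

We can now prove the main result.

\begin{theorem}\label{main}
Let $(G,H,C,B)$ be admissible, for instance of type (R), (P) or (O). For every $t=1/\kappa\ge0$ there is a unitary $\F_t\in\M(\A\otimes\A)$ such that
\[
\Delta_t(a)=\F_t\,\Delta_0(a)\,\F_t^*\quad\text{for all }a\in\A,\qquad(\epsilon\otimes\id)(\F_t)=(\id\otimes\epsilon)(\F_t)=1 .
\]
The map $t\mapsto\F_t$ is strictly continuous, and $\F_0=1$.
\end{theorem}
\begin{proof}
Let $\omega_t=\nu_t\star\beta_t$ and $\F_t=T(\omega_t)$. By (\ref{nu}) and proposition \ref{global},
\begin{equation}\label{omega}
\oplus_t\circ\hat\omega_t=\oplus_0,\qquad\omega_t\star(h,h)\star\omega_t^{-1}=\delta_t(h).
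\end{equation}
By lemma \ref{bis}, the first identity gives $\F_t\Delta_0(\varphi)\F_t^*=\Delta_t(\varphi)$ and the second gives $\F_t\Delta_0(u_h)\F_t^*=\Delta_t(u_h)$. A non-degenerate homomorphism of $\A$ is determined by its values on the $\varphi$ and the $u_h$. Strict continuity is lemma \ref{bis}(b).

The bisection $\beta_t$ equals $1$ on $\{0\}\times C$ and on $C\times\{0\}$, so both counit maps send $T(\beta_t)$ to $1$, by lemma \ref{bis}(c). The multiplier $T(\nu_t)$ is the function $X\mapsto u_{\gamma(tX)}$. It is sent to $1$ as well, because $\gamma(0)=1$ and $\epsilon(u_h)=1$.
\end{proof}

\begin{corollary}\label{tri}
The unitaries
\[
\R_t=(\F_t)_{21}\F_t^*,\qquad\Phi_t=(\F_t)_{23}\,(\id\otimes\Delta_0)(\F_t)\,(\Delta_0\otimes\id)(\F_t^*)\,(\F_t^*)_{12}
\]
form a triangular quasi-bialgebra structure on $(\A,\Delta_t)$. With this structure and the $\kappa$-deformed tensor product, the representations of $\A$ form a symmetric monoidal category, unitarily equivalent to the undeformed one.
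\end{corollary}
\begin{proof}
This is the twist of the trivial structure $(1^{\otimes2},1^{\otimes3})$. The verification that twisting preserves the pentagon and hexagon identities \cite{Drinfeld} is algebraic, and is valid in multiplier algebras. The equivalence is the identity functor, with tensor structure $\F_t$.
\end{proof}

\subsection{Fock spaces}

Let $\Delta_t^{(N)}:\A\to\M(\A^{\otimes N})$ be the iterated coproduct, and let $\Sigma_N$ be the symmetric group.

\begin{corollary}\label{fock}
Let $V$ be any representation of $\A$. For all $t\ge0$ and $N\ge1$ there is a unitary representation $\rho_N$ of $\Sigma_N$ on $V^{\otimes N}$ such that
\begin{itemize}
\item[(a)] $\rho_N$ commutes with the deformed action $\Delta_t^{(N)}$ of $\A$;
\item[(b)] $\rho_N$ is strongly continuous in $t$, and permutes the factors when $t=0$;
\item[(c)] $\rho_{N+1}(\sigma)=\rho_N(\sigma)\otimes1$ for all $\sigma\in\Sigma_N$;
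\item[(d)] the joint action of $\A$ and $\Sigma_N$ is unitarily equivalent to the undeformed one.
\end{itemize}
\end{corollary}
\begin{proof}
Define $\F^{(1)}=1$ and $\F^{(N+1)}=(\F^{(N)}\otimes1)\,(\Delta_0^{(N)}\otimes\id)(\F_t)$. By induction, $\F^{(N)}$ conjugates $\Delta_0^{(N)}$ into $\Delta_t^{(N)}$. Let $\rho_N$ be the permutation action conjugated by $\F^{(N)}$. Then (a), (b) and (d) hold by theorem \ref{main}. Property (c) holds because $(\Delta_0^{(N)}\otimes\id)(\F_t)$ is symmetric in its first $N$ legs.
\end{proof}

Let $\Pi_N^\pm$ be the projections onto the vectors that are symmetric, respectively antisymmetric, under $\rho_N$. The \emph{$\kappa$-deformed Fock spaces} are
\begin{equation}
\mathrm{Fock}^\pm_t(V)=\mathbb C\oplus\bigoplus_{N\ge1}\Pi_N^\pm V^{\otimes N}.
\end{equation}
By (a) they carry the deformed symmetry, with total momentum $X_1\oplus_t\dots\oplus_tX_N$. By (d), every mass and spin occurs in them with its undeformed multiplicity. Creation operators are defined on $N$-particle states by
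\[
a^\dagger(v)\Psi=\sqrt{N+1}\;\Pi^\pm_{N+1}(\Psi\otimes v).
\]
They are covariant, in the sense that $\Psi\otimes v\mapsto a^\dagger(v)\Psi$ is an intertwiner. By (c) they generate a dense subspace from the vacuum, and by (b) they tend to the usual creation operators as $\kappa\to\infty$. Another bracketing in the definition of $\F^{(N)}$ gives a Fock space identified with this one by a product of coassociators. Finally, conjugation by $\bigoplus_N\F^{(N)}$ turns any unitary scattering operator with undeformed symmetry into one with $\kappa$-deformed symmetry.

\section{The obstruction to quasi-triangularity}
\label{SecNo}

One might hope for a better exchange operator $\tau$ on $V\otimes V$, which could be applied to neighbouring particles without any coassociator. We show that there is none.

In this section the data are of type (R) or (P), and $t>0$. A dilation of $C$ reduces us to $t=1$, and we drop the subscript. Let $\mu(X)$ be the Killing norm of $X$ in case (R) and its mass in case (P). Let $O\subset C$ be an $H$-orbit on which $\mu=m>0$, and let $V$ be a representation with momentum spectrum $O$, for example $L^2(O)$. On $V^{\otimes3}$ we have the commuting invariant masses
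\[
M_{12}=\mu(X_1\oplus X_2),\qquad M_{23}=\mu(X_2\oplus X_3),\qquad M_{123}=\mu(X_1\oplus X_2\oplus X_3).
\]
Let $D\subset\mathbb R^3$ be the set of values of $(M_{12},M_{23},M_{123})$ on $O^3$.

To describe $D$, put $x_0=o$ and $x_j=b(X_1)\cdots b(X_j)o$. This identifies $O^3$ with the set of chains $(x_0,\dots,x_3)$ starting at $o$ in which every consecutive pair is a $G$-translate of $(o,e^Xo)$, $X\in O$. Write $d$ for the geodesic distance in case (R), and for the proper time in case (P). Then
\[
d(x_{j-1},x_j)=m,\qquad M_{12}=d(x_0,x_2),\qquad M_{23}=d(x_1,x_3),\qquad M_{123}=d(x_0,x_3).
\]
For each $r$, the set $D\cap\{M_{123}\le r\}$ is compact. In case (R) this is because $O$ is compact. In case (P) we may use $H$ to bring the total momentum to rest, and then apply (iii). In particular $D$ is closed, so it is the joint spectrum of the three masses.

\begin{lemma}\label{tetra}
There is a point $(2m,u,M)\in D$ for which no $v$ satisfies both $(v,2m,M)\in D$ and $(v,u,M)\in D$.
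\end{lemma}
\begin{proof}
Fix $X\in O$. Some $Y\in O$ does not commute with $X$. Otherwise $(\ad X)^2\h=0$, and so $[X,\h]=0$ because $\ad X$ is diagonalisable. Invariance of the Killing form would then give $[X,\p]=0$, and hence $X=0$. Let $(2m,u,M)$ be the point of $D$ given by the chain
\[
(o,\ e^Xo,\ e^{2X}o,\ e^{2X}e^Yo),
\]
and suppose that $v$ exists.

\emph{Case (R).} We use the median inequality of non-positive curvature. If $c$ is the midpoint of $x$ and $y$, then
\begin{equation}\label{CN}
2d(c,z)^2\le d(x,z)^2+d(y,z)^2-\tfrac12d(x,y)^2,
\end{equation}
with equality only if $x,y,z$ span a flat totally geodesic triangle \cite[Chap.~II.2]{BH}. In our chain $x_1$ is the midpoint of $x_0$ and $x_2$, and the triangle $x_0x_2x_3$ is not flat since $[X,Y]\ne0$. So $2u^2<M^2-m^2$. In a chain realising $(v,2m,M)$, the point $x_2$ is the midpoint of $x_1$ and $x_3$, so $2v^2\le M^2-m^2$.

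Now take a chain realising $(v,u,M)$, and let $c$ be the midpoint of $x_0$ and $x_3$. Applying (\ref{CN}) with $z=x_1$ and with $z=x_2$ gives
\[
m^2=d(x_1,x_2)^2\le2d(c,x_1)^2+2d(c,x_2)^2\le2m^2+u^2+v^2-M^2<m^2,
\]
a contradiction.

\emph{Case (P).} Here $\la x_i,x_j\ra=\cosh d(x_i,x_j)$. Put $c=\cosh m$ and $U=\cosh u$. Translating $x_1$ to $o$ and using (\ref{dSexp}), one sees that $d(x_0,x_2)\ge2m$ in every chain, with equality exactly when $x_0+x_2=2c\,x_1$. The same holds for $x_1,x_2,x_3$. In our chain $Y\ne X$, so $u>2m$. Pairing $x_0+x_2=2c\,x_1$ with $x_3$ gives
\[
\cosh M+c=2cU .
\]
A chain realising $(v,2m,M)$ gives in the same way $\cosh M+c=2c\cosh v$. Hence $v=u$.

Now take a chain realising $(u,u,M)$. The vectors $y=x_0+x_3$ and $y'=x_1+x_2$ are both orthogonal to the timelike vector $x_2-x_1$, so they lie in a Euclidean subspace. But
\[
\tfrac14\big(\la y,y\ra\la y',y'\ra-\la y,y'\ra^2\big)=(1+\cosh M)(1+c)-(c+U)^2=(U-1)(\cosh2m-U)<0,
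\]
which contradicts the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}\label{nogo}
Let the data be of type (R) or (P), let $0<\kappa<\infty$, and let $V$ be as above. There is no bounded injective operator $\tau$ on $V\otimes V$ which commutes with $\Delta(\A)$ and is such that $\tau_1=\tau\otimes1$ and $\tau_2=1\otimes\tau$ satisfy
\begin{equation}\label{cluster}
\tau_1\tau_2\,\varphi(M_{12})=\varphi(M_{23})\,\tau_1\tau_2\qquad\text{for all }\varphi\in C_0(\mathbb R).
\end{equation}
Consequently, no invertible $\R\in\M(\A\otimes\A)$ satisfies both $\R\Delta(\cdot)\R^{-1}=\Delta^{\mathrm{op}}$ and $(\Delta\otimes\id)(\R)=\R_{13}\R_{23}$. In particular, $\Delta$ is not the twist of $\Delta_0$ by a unitary 2-cocycle.
\end{theorem}

\noindent Condition (\ref{cluster}) asks only that moving a particle past a pair, by two successive exchanges, should preserve the invariant mass of the pair.

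\begin{proof}
Suppose that $\tau$ exists. Then $\tau_1$ commutes with the spectral projections of $M_{12}$ and $M_{123}$, and $\tau_2$ with those of $M_{23}$ and $M_{123}$. Relation (\ref{cluster}) also extends to spectral projections.

Take $(2m,u,M)$ from lemma \ref{tetra}, and let $\psi\ne0$ have joint spectral support within $\varepsilon$ of this point. Then $\psi'=\tau_2\psi$ is non-zero, and $(M_{23},M_{123})$ is within $\varepsilon$ of $(u,M)$ on its support. By (\ref{cluster}), $(M_{23},M_{123})$ is within $\varepsilon$ of $(2m,M)$ on the support of $\tau_1\psi'$. Therefore the $M_{12}$-support of $\tau_1\psi'$ lies in the compact set
\[
I_\varepsilon=\{v:\ (v,u',M')\in D\ \text{ for some }u',M'\text{ with }|u'-2m|\le\varepsilon,\ |M'-M|\le\varepsilon\}.
\]
The same is true of $\psi'$, since $\tau_1$ is injective and commutes with the spectral projections of $M_{12}$. Thus $D$ contains a point whose first coordinate is in $I_\varepsilon$ and whose other two are within $\varepsilon$ of $(u,M)$. Letting $\varepsilon\to0$ and using compactness, we find $v$ with $(v,u,M)\in D$ and $(v,2m,M)\in D$. This contradicts lemma \ref{tetra}.

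If $\R$ existed, let $\tau$ be $\R$ followed by the flip. Then $\tau_1\tau_2$ is $(\Delta\otimes\id)(\R)$ followed by the permutation $v_1\otimes v_2\otimes v_3\mapsto v_3\otimes v_1\otimes v_2$. The function $\varphi\circ\mu$ is central in $\M(\A)$, so $(\Delta\otimes\id)(\R)$ commutes with $\varphi(M_{12})$, and (\ref{cluster}) follows. Finally, a cocycle twist $\F$ would provide such an element, namely $\R=\F_{21}\F^*$.
\end{proof}

\noindent It was observed in \cite{YZ2d} that the natural point transformations exchanging neighbouring scalars in $1+1$ dimensions violate the braid relation. Theorem \ref{nogo} makes no assumption on the form of $\tau$, nor on its behaviour as $\kappa\to\infty$.

\section{Example: $\kappa$-Poincar\'e in any dimension}
\label{SecEx}

Let the data be of type (P). Introduce coordinates $P=(P_0,\vec P)$ on $C$ by $b(X/\kappa)=g_{P/\kappa}$. Let $N_i$ and $M_{ij}$, $1\le i,j\le n-1$, be the boosts and rotations, acting by $N_ix=x_0e_i+x_ie_0$ and $M_{ij}x=x_je_i-x_ie_j$. Modulo $\mathfrak b$ one has $\Ad(g_p)^{-1}M_{ij}=M_{ij}$ and $\Ad(g_p)^{-1}N_i=e^{-p_0}N_i+p_jM_{ij}$. Together with (\ref{ANlaw}), this gives the infinitesimal form of $\Delta_t$. The generators $P_0$ and $M_{ij}$ are primitive, and
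\begin{align*}
\Delta_t(P_i)&=P_i\otimes1+e^{-P_0/\kappa}\otimes P_i,\\
\Delta_t(N_i)&=N_i\otimes1+e^{-P_0/\kappa}\otimes N_i+\frac1\kappa P_j\otimes M_{ij}.
\end{align*}
This is $\kappa$-Poincar\'e in the basis of Majid and Ruegg \cite{MR}, in its familiar de Sitter realisation \cite{KGN}. The deformed mass Casimir is
\begin{equation}\label{cas}
\mathscr C(P)=\Big(2\kappa\sinh\frac{P_0}{2\kappa}\Big)^2-e^{P_0/\kappa}\vec P\cdot\vec P=2\kappa^2\big(\la o,g_{P/\kappa}o\ra-1\big).
\end{equation}

\subsection{The twist in closed form}

We use units in which $\kappa=1$. If $X,Y\in C$ are linearly dependent, then $\beta_1(X,Y)=1$. Otherwise they span a Lorentzian plane $\mathfrak e\subset\p$. Let $m_1,m_2\ge0$ be their masses, and write $X+Y=Me$ with $e$ a future unit timelike vector. Let $e'\in\mathfrak e$ be the unit vector orthogonal to $e$ with $\la X,e'\ra>0$. Note that a boost of $\mathfrak e$ is determined by its effect on any non-zero vector of $\mathfrak e$.

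\begin{proposition}\label{closed}
The components $a_1,a_2$ of $\beta_1(X,Y)$ are the boosts of $\mathfrak e$ determined by
\[
a_1X=\frac{m_1}{\sinh m_1}\Big(E\,e+\sqrt{E^2-\sinh^2m_1}\;e'\Big),\qquad E=\frac{\cosh M\cosh m_1-\cosh m_2}{\sinh M},
\]
and $e^{a_2Y}o=e^{-a_1X}e^{X+Y}o$. Moreover, $\omega_1$ is the only bisection that equals $1$ at the origin, is covariant under spatial reflections, and defines a twist from $\Delta_0$ to $\Delta_1$.
\end{proposition}
\begin{proof}
For arguments in $\mathfrak e$, the construction of section \ref{SecLin} takes place in the subalgebra $[\mathfrak e,\mathfrak e]\oplus\mathfrak e\cong\mathfrak{so}(1,2)$. So $a_1$ and $a_2$ are boosts of $\mathfrak e$. The formula for $a_2Y$ is proposition \ref{global}(a). It shows that $x=e^{a_1X}o$ and $z=e^{X+Y}o$ satisfy
\begin{equation}\label{mid}
\la x,o\ra=\cosh m_1,\qquad\la x,z\ra=\cosh m_2 .
\end{equation}
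By (\ref{dSexp}), this gives the formula for $a_1X$ up to the sign of the square root. The $e'$-component of $a_1X$ is positive at $t=0$. If it vanished at some later time, then $a_1X$, and hence $a_2Y$, would be proportional to $e$. Such a pair is fixed by the bijection $\hat\beta_t$, so it is not the image of $(X,Y)$. This fixes the sign.

The construction of $\omega_1$ is covariant under spatial reflections, since they preserve $H$, $C$ and $B$. Let $\omega$ be another bisection with the stated properties, and put $\omega_1^{-1}\star\omega=(a_1',a_2')$. By lemma \ref{bis}, this bisection is $H$-equivariant and satisfies $a_1'X+a_2'Y=X+Y$. It is also covariant under reflections.

Fix independent $X,Y$ and consider the ray $s(X,Y)$, $s>0$. Along it, the $a_i'$ are fixed by the group $O(n-2)$ acting on $\mathfrak e^\perp$, and they tend to $1$ as $s\to0$. The identity component of the fixed subgroup consists of the boosts of $\mathfrak e$, so the $a'_i$ are such boosts. The vector $a_1'X\in\mathfrak e$ has the same mass as $X$, and the same scalar product with $X+Y$. This leaves at most two possibilities for $(a_1',a_2')$, independently of $s$. By continuity $a_1'=a_2'=1$. Independent pairs are dense, so $\omega=\omega_1$.
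\end{proof}

\subsection{The exchange of two particles}

The operator $\rho_2((12))$ acts on the two momenta by the flip conjugated by $\hat\omega_t$. In the coordinates $P$, write this map as $(r,s)\mapsto(f,g)$, and let
\[
k=(r_0+s_0,\ \vec r+e^{-r_0/\kappa}\vec s\,)
\]
be the total momentum. The following statement includes, for $n=4$, the conjecture of \cite{YZstat}.

\begin{proposition}
The exchange map is given by
\begin{equation}\label{exch}
e^{f_0/\kappa}=\lambda\big(1+e^{k_0/\kappa}\big)-e^{r_0/\kappa},\qquad e^{f_0/\kappa}\vec f=\lambda\,e^{k_0/\kappa}\vec k-e^{r_0/\kappa}\vec r,
\end{equation}
together with $g_0=k_0-f_0$ and $\vec g=e^{f_0/\kappa}(\vec k-\vec f\,)$, where
\[
\lambda=\frac{4\kappa^2+\mathscr C(r)+\mathscr C(s)}{4\kappa^2+\mathscr C(k)} .
\]
It is an involution. It commutes with the deformed Lorentz action, preserves the total momentum, satisfies $\mathscr C(f)=\mathscr C(s)$ and $\mathscr C(g)=\mathscr C(r)$, and tends to the flip as $\kappa\to\infty$. For $n\ge4$, its expansion is the only formal series in $1/\kappa$, with smooth coefficients, that has these four properties.
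\end{proposition}
\begin{proof}
Take $\kappa=1$ and describe a pair of momenta by the points $x=g_ro$ and $z=g_ko$. Exchanging $X$ and $Y$ in proposition \ref{closed} fixes $z$, interchanges $m_1$ and $m_2$ in (\ref{mid}), and reverses $e'$. The isometry
\[
y\mapsto\frac{\la y,o+z\ra}{1+\la o,z\ra}\,(o+z)-y
\]
interchanges $o$ and $z$ and reverses $e'$. It therefore sends $x$ to $g_fo$. By (\ref{cas}), this means that $g_fo=\lambda(o+z)-x$. The components $x_+$ and $\vec x$ of this equation are (\ref{exch}), and the case of dependent $X,Y$ follows by continuity. The map is conjugate to the flip, so it is an involution. The four properties follow from (\ref{omega}), from $\omega_0=1$, and from the fact that bisections preserve masses.

Now take any formal solution and conjugate it by the Taylor series of $\hat\omega_t$ in $t$. We obtain a formal map that is Lorentz covariant in the undeformed sense, preserves $X+Y$ and interchanges the masses. If it is not the flip, it has the form
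\[
(X,Y)\mapsto(Y+t^jW,\ X-t^jW)+O(t^{j+1})
\]
with $j\ge1$ and $W\ne0$ a covariant vector. The conditions on the masses give $\la W,X\ra=\la W,Y\ra=0$. For independent $X,Y$, the vector $W(X,Y)$ thus lies in $\mathfrak e^\perp$ and is fixed by $SO(n-2)$. As $n\ge4$, it vanishes, a contradiction.
\end{proof}

\noindent As a check, expanding (\ref{exch}) gives $\vec f=\vec s+s_0\vec r/\kappa+O(\kappa^{-2})$ and
\[
f_0=s_0+\frac{\vec r\cdot\vec s}{\kappa}+\frac{s_0\,\vec r\cdot\vec r-r_0\,\vec s\cdot\vec s+(r_0+s_0)\,\vec r\cdot\vec s}{2\kappa^2}+O(\kappa^{-3}),
\]
in agreement with equations (3.18) and (3.19) of \cite{YZstat}.

\section{Conclusion and outlook}

At every finite $\kappa$, the deformed and undeformed tensor products of positive-energy representations of the Poincar\'e group are related by an explicit unitary twist. Identical particles therefore have a covariant meaning in any dimension, and their states are counted as usual. The coassociator is a necessary part of this structure, for a reason visible in the spectrum of three-particle invariant masses. Both statements hold also for the quantum groups of all Iwasawa decompositions.

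Some questions are left open. In the Lorentzian case we have treated only positive energy. This suffices for multiparticle states, but the Lorentz group does not act globally on the rest of $B$, and we make no claim about the full quantum group of \cite{Sta}. We have proved theorem \ref{nogo} for the families (R) and (P), and not for general ordered spaces. Finally, it remains to be understood which notion of locality is appropriate to fields built from the creation operators of section \ref{SecTwist}.

\section*{Appendix: proof of lemma \ref{families}}

In case (R), $\ad X$ is symmetric for a suitable scalar product, which gives (i). Condition (ii) follows from the Cartan and Iwasawa decompositions, with $\Gamma=G$. The group $H$ is compact.

In case (P), the eigenvalues of $\ad X$ are $0$ and $\pm m$, which gives (i). Write $x\le y$ when $y-x$ lies in the closed forward cone of $\mathbb R^{1,n}$. This is a $G$-invariant partial order. On de Sitter space $\la x-o,x-o\ra=2-2x_n$, so $o\le x$ if and only if $x_n\ge1$ and $x_0\ge0$. By (\ref{dSexp}), $X\mapsto e^Xo$ is a homeomorphism of $C$ onto this closed set. Hence $\Gamma=\{g:o\le go\}$ is a semigroup, and $C\times H\to\Gamma$ is a homeomorphism. The group $B$ acts simply transitively on the part of de Sitter space where $x_+>0$, and this part contains $\Gamma o$. This proves (ii) and the conditions on $B$. For (iii), note that
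\[
o\le e^Xo\le e^Xe^Yo=e^Zo .
\]
If $Z$ stays bounded then so does $e^Xo$, and hence $X$. Then $e^Yo=e^{-X}e^Zo$ stays bounded, and so does $Y$.

In case (O) we use the following results, for which see \cite{FHO} and \cite[Chaps.~3--5]{HO}.
\begin{itemize}
\item The cone $C$ contains no line, and $\ad X$ is diagonalisable over $\mathbb R$ for $X$ in its interior.
\item The set $\Gamma=\exp(C)H$ is a closed semigroup, and $C\times H\to\Gamma$ is a homeomorphism.
\item The product map $B\times H\to G$ is a diffeomorphism onto an open set containing $\Gamma$.
\item The invariant order on $G/H$ in which the future of $o$ is $\Gamma o$ has compact intervals.
\end{itemize}
Condition (i) follows by continuity of the spectrum, and only the properness of $Z$ remains. Fix $X_0$ in the interior of $C$. The past of $ge^{X_0}o$ is $ge^{X_0}\exp(-C)o$, which is a neighbourhood of $go$. So any compact subset of $G/H$ is covered by the pasts of finitely many points. If $e^Zo$ stays in a compact set, then $e^Xo$ stays in a finite union of order intervals, which is compact. We conclude as in case (P). \qed

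\end{document}
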